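\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbrn}{\mathbb{R}^n}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Mr}{\mathbf{M}_r(f_1,\dots,f_l)}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[A short proof of a sharp maximal function estimate]{A short proof of the sharp maximal function estimate for multilinear pseudo-differential operators of type $(0,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the pointwise estimate of Park and Tomita for $l$-linear pseudo-differential operators of type $(0,0)$ and order $-nl/r$. The frequency space is cut only once, and the tools are Plancherel's theorem and the inequalities of H\"older, Young and Hausdorff--Young. One argument covers every $l\ge 1$ and every $1<r\le 2$, and it also gives the endpoint $r=1$.
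\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,l\ge 1$. For $0<r,p<\infty$, the multi-sublinear maximal function of \cite{LOPTT} and the inhomogeneous sharp maximal function are given by
$$\Mr(x):=\sup_{Q\ni x}\prod_{j=1}^{l}\Big(\frac{1}{|Q|}\int_Q|f_j(y)|^r\,dy\Big)^{\frac1r}$$
and
\begin{align*}
\mathcal{M}^{\sharp}_pf(x)&:=\sup_{Q\ni x,\ \ell(Q)\ge 1}\Big(\frac{1}{|Q|}\int_Q|f(y)|^p\,dy\Big)^{\frac1p}\\
&\qquad+\sup_{Q\ni x,\ \ell(Q)<1}\ \inf_{c\in\mathbb{C}}\Big(\frac{1}{|Q|}\int_Q|f(y)-c|^p\,dy\Big)^{\frac1p}.
\end{align*}
Here $Q$ is a cube in $\bbrn$ and $\ell(Q)$ is its side-length.

Put $\jb{\cdot}:=(1+|\cdot|^2)^{1/2}$, and write $s(\xi):=\xi_1+\dots+\xi_l$ for $\xi=(\xi_1,\dots,\xi_l)\in(\bbrn)^l$. A smooth function $\sigma$ on $\bbrn\times(\bbrn)^l$ lies in the H\"ormander class $\mathbb{M}_lS^m_{0,0}(\bbrn)$ if
\begin{equation}\label{symbol}
\big|\partial_x^{\alpha}\partial_{\xi}^{\beta}\sigma(x,\xi)\big|\le C_{\alpha,\beta}\jb{\xi}^{m}
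\end{equation}
for all multi-indices $\alpha,\beta$. It acts on Schwartz functions $f_1,\dots,f_l\in\mathscr{S}(\bbrn)$ through
$$T_{\sigma}(f_1,\dots,f_l)(x):=\int_{(\bbrn)^l}\sigma(x,\xi)\,e^{2\pi i x\cdot s(\xi)}\prod_{j=1}^{l}\wh{f_j}(\xi_j)\,d\xi,$$
where $\wh f(\eta):=\int_{\bbrn}f(y)e^{-2\pi i y\cdot\eta}\,dy$.

Sharp maximal function estimates for exotic symbols of critical order go back to Chanillo and Torchinsky \cite{CT} and Miyachi and Yabuta \cite{MY} in the linear case. Park and Tomita treated multilinear operators of type $(\rho,\rho)$, first for $0<\rho<1$ in \cite{PT1} and then for $\rho=0$.

\begin{theoremA}[{\cite[Theorem 1.1]{PT2}}]
If $1<r\le 2$, $l\ge 1$, $m\le-\frac{nl}{r}$ and $\sigma\in\mathbb{M}_lS^m_{0,0}(\bbrn)$, then
\begin{equation}\label{main}
\mathcal{M}^{\sharp}_{\frac rl}\big(T_{\sigma}(f_1,\dots,f_l)\big)(x)\lesssim\Mr(x)
\end{equation}
for every $x\in\bbrn$ and all $f_1,\dots,f_l\in\mathscr{S}(\bbrn)$.
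\end{theoremA}

The proof in \cite{PT2} decomposes $\sigma$ dyadically and cuts each $f_j$ along cubes whose size depends on the dyadic frequency. The resulting pieces are estimated by the kernel bounds and the trace theorem of \cite{PT1}, the Calder\'on--Vaillancourt theorem, symbolic calculus, Sobolev embeddings, and the local Hardy space bounds of Kato, Miyachi and Tomita \cite{KMT2}.

Related linear estimates for more general H\"ormander classes are in Wang \cite{W1}. Wang, He and Zhang \cite{WHZ} treat the case $l=r=1$ for the homogeneous sharp maximal function, and Wang \cite{W2} considers a bilinear variant with two integrability exponents. The last two papers also work with dyadic pieces of the symbol.

The purpose of this note is to prove Theorem A directly. The argument does not need $r>1$, so we state the result as follows.

\begin{theorem}\label{mainthm}
If $1\le r\le 2$, $l\ge 1$, $m\le-\frac{nl}{r}$ and $\sigma\in\mathbb{M}_lS^m_{0,0}(\bbrn)$, then \eqref{main} holds for every $x\in\bbrn$ and all $f_1,\dots,f_l\in\mathscr{S}(\bbrn)$.
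\end{theorem}

The idea is to divide the functions $f_j$ by a polynomial rather than to cut them. On a ball of fixed radius, this only replaces $\sigma$ by another symbol of the same order, which may be taken compactly supported in the space variable. Thus there are no tails to estimate. The Fourier transform of the localized output is then dominated by an ordinary convolution, and Young's inequality does the work of all the results listed after Theorem A. This gives a single local estimate, Proposition \ref{key}. A small cube is handled by applying it once, and a large cube by averaging it. We use no dyadic decomposition of the symbol, no kernel estimate and no boundedness theorem for pseudo-differential operators.

The individual devices are known. Splitting at the frequency $1/\ell(Q)$, with a gradient bound below and an $L^2$ bound above, is standard, and dyadic forms of it appear in \cite{PT2,WHZ}. Taking the Fourier transform of a compactly supported symbol in the space variable is a classical route to $L^2$ bounds \cite[Chapter VI, \S2]{St}. Trading $\xi$-derivatives for polynomial weights is familiar from proofs of the Calder\'on--Vaillancourt theorem \cite{CM,Hw}. In the multilinear setting, $L^2$ norms on unit cubes and convolution inequalities in frequency are used in \cite{KMT1,KMT2}, and weighted averages like \eqref{defA} occur together with the Hausdorff--Young inequality in \cite{W2}. Our contribution is to arrange these devices so that they apply to the whole operator at once.

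\medskip

{\bf Notation.}
We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $n$, $l$, $r$, finitely many of the constants in \eqref{symbol}, and any parameter shown as a subscript. The conjugate exponent of $r$ is $r'$, and $B_z$ is the closed ball in $\bbrn$ with center $z$ and radius $\sqrt n$. From now on $r$, $\sigma$ and $f_1,\dots,f_l$ are as in Theorem \ref{mainthm}, and
$$u:=T_{\sigma}(f_1,\dots,f_l).$$
The symbol classes increase with $m$, so we take $m=-\frac{nl}{r}$.

\section{Preliminaries}

\subsection{Two classical inequalities}
We use the Hausdorff--Young inequality $\|\wh g\|_{L^{r'}}\le\|g\|_{L^r}$, valid for $1\le r\le 2$, and Young's inequality in the form
\begin{equation}\label{young}
\|K*h_1*\dots*h_l\|_{L^2}\le\|K\|_{L^1}\prod_{j=1}^{l}\|h_j\|_{L^q},\qquad \frac1q=1-\frac{1}{2l}.
\end{equation}
The latter is the usual inequality for two functions applied $l$ times: each convolution with an $L^q$ function lowers the reciprocal of the exponent by $\frac{1}{2l}$.

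\subsection{Weighted averages}
Set $N:=nl+1$ and
\begin{equation}\label{defA}
A(z):=\prod_{j=1}^{l}\big\|\jb{\cdot-z}^{-2N}f_j\big\|_{L^r(\bbrn)},\qquad z\in\bbrn.
\end{equation}

\begin{lemma}\label{average}
For every $x\in\bbrn$ we have $A(x)\lesssim\Mr(x)$. Moreover, if $x\in Q$ and $\ell(Q)\ge 1$, then
$$\Big(\frac{1}{|Q|}\int_QA(z)^{\frac rl}\,dz\Big)^{\frac lr}\lesssim\Mr(x).$$
\end{lemma}

\begin{proof}
By translation, take $x=0$. Let $R\ge 1$ and $P_k:=[-2^kR,2^kR]^n$. If $k\ge 0$ is the least integer such that $y_1,\dots,y_l\in P_k$, then $\prod_j\jb{y_j/R}^{-N}\lesssim 2^{-kN}$. Since $N>nl$, it follows that
\begin{equation}\label{radial}
\begin{split}
\prod_{j=1}^{l}\frac{1}{R^n}\int_{\bbrn}\frac{|f_j(y)|^r}{\jb{y/R}^{N}}\,dy
&\lesssim\sum_{k\ge 0}2^{-k(N-nl)}\prod_{j=1}^{l}\frac{1}{|P_k|}\int_{P_k}|f_j(y)|^r\,dy\\
&\lesssim\Mr(0)^r.
\end{split}
\end{equation}
The choice $R=1$ gives the first assertion.

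For the second, choose $R=\ell(Q)$. If $z\in Q$ and $y\in\bbrn$, then $|y|/R\le|y-z|+\sqrt n$, so $\jb{y/R}\lesssim\jb{y-z}$. As $r\ge 1$ and $N>n$, we get
$$\int_Q\jb{y-z}^{-2Nr}\,dz\lesssim\jb{y/R}^{-N}\int_{\bbrn}\jb{y-z}^{-N}\,dz\lesssim\jb{y/R}^{-N}.$$
H\"older's inequality with $l$ equal exponents now gives
\begin{align*}
\Big(\frac{1}{|Q|}\int_QA(z)^{\frac rl}\,dz\Big)^{l}
&\le\prod_{j=1}^{l}\frac{1}{|Q|}\int_Q\int_{\bbrn}\frac{|f_j(y)|^r}{\jb{y-z}^{2Nr}}\,dy\,dz\\
&\lesssim\prod_{j=1}^{l}\frac{1}{R^n}\int_{\bbrn}\frac{|f_j(y)|^r}{\jb{y/R}^{N}}\,dy,
\end{align*}
and \eqref{radial} applies.
\end{proof}

\section{Key Estimate}

\begin{proposition}\label{key}
For each $z\in\bbrn$ and $\lambda\ge 1$ there is a function $v\in C^1(\bbrn)$, with $v=0$ when $\lambda=1$, such that
$$\|\nabla v\|_{L^{\infty}(\bbrn)}\lesssim\lambda A(z)\qquad\text{and}\qquad\|u-v\|_{L^2(B_z)}\lesssim\lambda^{-\frac n2}A(z).$$
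\end{proposition}

\begin{proof}
Replacing $\sigma$ by $\sigma(\cdot+z,\cdot)$ and $f_j$ by $f_j(\cdot+z)$ turns $u$ into $u(\cdot+z)$ and preserves \eqref{symbol}. So we may take $z=0$. Put $g_j:=\jb{\cdot}^{-2N}f_j\in\mathscr{S}(\bbrn)$. By the Hausdorff--Young inequality,
\begin{equation}\label{HY}
\prod_{j=1}^{l}\|\wh{g_j}\|_{L^{r'}}\le A(0).
\end{equation}
Since $f_j=\jb{\cdot}^{2N}g_j$, we have
$$\prod_{j=1}^{l}\wh{f_j}(\xi_j)=L\Big[\prod_{j=1}^{l}\wh{g_j}(\xi_j)\Big],\qquad L:=\prod_{j=1}^{l}\Big(I-\frac{\Delta_{\xi_j}}{4\pi^2}\Big)^{N}.$$
Fix $\varphi\in C_c^{\infty}(\bbrn)$ equal to $1$ on $B_0$. Integration by parts in $\xi$ gives
\begin{equation}\label{local}
\varphi(y)u(y)=\int_{(\bbrn)^l}\tau(y,\xi)\,e^{2\pi i y\cdot s(\xi)}\prod_{j=1}^{l}\wh{g_j}(\xi_j)\,d\xi,
\end{equation}
where
$$\tau(y,\xi):=\varphi(y)\,e^{-2\pi i y\cdot s(\xi)}L\big[\sigma(y,\xi)e^{2\pi i y\cdot s(\xi)}\big].$$
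By the Leibniz rule, $\tau$ is a finite linear combination of terms $\varphi(y)y^{\gamma}\partial_{\xi}^{\beta}\sigma(y,\xi)$. Hence it vanishes for $y\notin\supp\varphi$, and
\begin{equation}\label{tau}
|\partial_y^{\alpha}\tau(y,\xi)|\lesssim_{\alpha}\jb{\xi}^{-\frac{nl}{r}}.
\end{equation}
Let $v$ and $w$ be the parts of the integral \eqref{local} over $\{\jb{\xi}<\lambda\}$ and $\{\jb{\xi}\ge\lambda\}$, respectively. Then $u-v=w$ on $B_0$. If $\lambda=1$, the first set is empty and $v=0$.

To estimate $v$, differentiate under the integral sign and use \eqref{tau}, H\"older's inequality and \eqref{HY}:
\begin{align*}
|\nabla v(y)|&\lesssim\int_{\jb{\xi}<\lambda}\jb{\xi}^{1-\frac{nl}{r}}\prod_{j=1}^{l}|\wh{g_j}(\xi_j)|\,d\xi\\
&\le\Big(\int_{\jb{\xi}<\lambda}\jb{\xi}^{r-nl}\,d\xi\Big)^{\frac1r}A(0)\lesssim\lambda A(0).
\end{align*}

We turn to $w$, which is bounded and compactly supported. Let $\wh\tau(\zeta,\xi)$ be the Fourier transform of $\tau$ in $y$. Fubini's theorem gives
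$$\wh w(\eta)=\int_{\jb{\xi}\ge\lambda}\wh\tau\big(\eta-s(\xi),\xi\big)\prod_{j=1}^{l}\wh{g_j}(\xi_j)\,d\xi.$$
By \eqref{tau} and the compact support in $y$, we have $|\wh\tau(\zeta,\xi)|\lesssim K(\zeta)\jb{\xi}^{-nl/r}$ with $K:=\jb{\cdot}^{-n-1}\in L^1(\bbrn)$. On the domain of integration, $2\jb{\xi}\ge\lambda+|\xi_j|$ for every $j$. Therefore
$$|\wh w|\lesssim K*h_1*\dots*h_l,\qquad h_j:=(\lambda+|\cdot|)^{-\frac nr}\,|\wh{g_j}|.$$
Define $t$ by $\frac1t=\frac1r-\frac{1}{2l}$; since $r\le 2$, we have $r<t\le\infty$. The exponent $q$ in \eqref{young} satisfies $\frac1q=\frac1t+\frac1{r'}$, so H\"older's inequality and scaling give
$$\|h_j\|_{L^q}\le\big\|(\lambda+|\cdot|)^{-\frac nr}\big\|_{L^t(\bbrn)}\|\wh{g_j}\|_{L^{r'}}\lesssim\lambda^{-\frac{n}{2l}}\|\wh{g_j}\|_{L^{r'}}.$$
From Plancherel's theorem, \eqref{young} and \eqref{HY} we conclude that
$$\|u-v\|_{L^2(B_0)}\le\|\wh w\|_{L^2}\lesssim\prod_{j=1}^{l}\|h_j\|_{L^q}\lesssim\lambda^{-\frac n2}A(0),$$
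as required.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Let $Q$ be a cube containing $x$, and put $p:=\frac rl\le 2$. By the definition of $\mathcal{M}^{\sharp}_p$, it is enough to show that
\begin{equation}\label{large}
\Big(\frac{1}{|Q|}\int_Q|u(y)|^p\,dy\Big)^{\frac1p}\lesssim\Mr(x)\qquad\text{when }\ell(Q)\ge 1,
\end{equation}
and that, for a suitable $c\in\mathbb{C}$,
\begin{equation}\label{small}
\Big(\frac{1}{|Q|}\int_Q|u(y)-c|^p\,dy\Big)^{\frac1p}\lesssim\Mr(x)\qquad\text{when }\ell(Q)<1.
\end{equation}

\subsection{Proof of \eqref{large}}
H\"older's inequality and Proposition \ref{key} with $\lambda=1$ give $\|u\|_{L^p(B_z)}\lesssim\|u\|_{L^2(B_z)}\lesssim A(z)$ for all $z$. Each $y\in Q$ lies in a unit cube contained in $Q$, and $y\in B_z$ for every $z$ in that unit cube. Hence, by Fubini's theorem,
$$\int_Q|u(y)|^p\,dy\le\int_Q\int_{B_z}|u(y)|^p\,dy\,dz\lesssim\int_QA(z)^p\,dz.$$
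The second assertion of Lemma \ref{average} now yields \eqref{large}.

\subsection{Proof of \eqref{small}}
Here $Q\subset B_x$. Take $v$ from Proposition \ref{key} with $z=x$ and $\lambda=1/\ell(Q)$, and let $c:=v(x)$. Since $p\le 2$, the left-hand side of \eqref{small} is at most
$$|Q|^{-\frac12}\|u-v(x)\|_{L^2(Q)}\le\lambda^{\frac n2}\|u-v\|_{L^2(B_x)}+\frac{\sqrt n}{\lambda}\,\|\nabla v\|_{L^{\infty}}\lesssim A(x).$$
The first assertion of Lemma \ref{average} yields \eqref{small}, and Theorem \ref{mainthm} is proved. \qed

\end{document}
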